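# The exponential growth rate of Hamiltonian cycles in quasi-random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuster proved that for $r\ge3$ a quasi-random $r$-graph of density $p$ can have more tight Hamiltonian cycles than the random expectation by a factor $\exp(n^{1/2-o(1)})$, or $\exp(n^{1/3-o(1)})$ when $r=3$. We show that the largest possible factor is $\exp(\Theta(n))$. We determine the base of the exponential exactly when $p$ is sufficiently close to $1$, asymptotically as $p\to0$, and within a factor $1.82$ for all $p$ and $r$.

## 1. Introduction

Throughout, $r\ge3$ is fixed, $b=\binom r2$, $p\in(0,1)$ is rational, and $p\binom nr$ is an integer.

A *Hamiltonian cycle* of an $r$-graph $G$ is a cyclic ordering of its vertices, up to rotation and reflection, in which every $r$ consecutive vertices form an edge. Let $H(G)$ be the number of these cycles. Its expectation in the binomial random $r$-graph is $E(n,p)=p^n(n-1)!/2$.

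Following Yuster [8], an $n$-vertex $r$-graph is *$(\epsilon,p)$-quasi-random* if it has density $p$ and every set of $\lfloor n/2\rfloor$ vertices induces a density in $(p-\epsilon,p+\epsilon)$. Let $H_r(n,p,\epsilon)$ be the maximum of $H(G)$ over these $r$-graphs. Let $H_r(n,p)$ be the maximum over all $n$-vertex $r$-graphs of density $p$. Problem 1.1 of [8] asks to determine or estimate $H_r(n,p,\epsilon)/E(n,p)$.

### Previous results

The main theorem of [8] states that, for fixed $p$ and $\epsilon$,
$$\frac{H_r(n,p,\epsilon)}{E(n,p)}\ge 2^{\Omega(n^\gamma)},\qquad \gamma=\begin{cases}1/3-o(1),&r=3,\\ 1/2-o(1),&r\ge4.\end{cases}$$
Without quasi-randomness, [8, Theorem 1.5] gives
$$\frac{H_r(n,p)}{E(n,p)}\ge\Big(\prod_{i=1}^{r-2}\frac{k}{k-i}\Big)^{n-o(n)},\tag{1}$$
where $k\ge r+1$ is least with $\prod_{i=1}^{r-1}(1-i/k)>p$.

To my knowledge these are the best previous bounds. Recent related work treats different questions: Joos and Xie [3] give lower bounds on $H(G)$ under a codegree condition, and Lee [4] bounds the number of factors in graphs.

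### New results

**Theorem 1.** There are $c,c'>0$, depending only on $r$ and $p$, such that for all large $n$ and all $\epsilon\ge c'n^{-1/2}$,
$$c\,(n-1)!\,\max\Big\{p^{2/r},\,(p/b)^{1/(r-1)}\Big\}^n\le H_r(n,p,\epsilon)\le H_r(n,p)\le n!\,p^{n/(r-1)}e^{o(n)}.$$
In particular,
$$\frac{H_r(n,p,\epsilon)}{E(n,p)}\ge c\,p^{-(1-2/r)n}.\tag{2}$$
If $p=k^{1-r}$ for an integer $k\ge2$, then $H_r(n,p)=n!\,p^{n/(r-1)}e^{o(n)}$.

The bound (2) beats even the unrestricted bound (1) by an exponential factor, for every $p$ and $r$. To see this, put $a_i=-\log(1-i/k)$ and $S=\sum_{i=1}^{r-2}a_i$. Convexity gives $S\le\frac{r-2}2a_{r-1}$, so $\log(1/p)>S+a_{r-1}\ge\frac r{r-2}S$.

Our main results show that each of the two lower bounds in Theorem 1 is sharp at one end of the density range. Define
$$\lambda_r^+(p)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\big(H_r(n,p,\epsilon)/n!\big)^{1/n},$$
and define $\lambda_r^-(p)$ in the same way with $\liminf$.

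**Theorem 2.** There is $p_0(r)<1$ such that, for all $p\ge p_0(r)$,
$$\lambda_r^-(p)=\lambda_r^+(p)=p^{2/r}.$$
Moreover, for such $p$, an $(o(1),p)$-quasi-random $r$-graph with at least $n!\,p^{2n/r}e^{-o(n)}$ Hamiltonian cycles differs in $o(n^r)$ edges from the hypergraph of $r$-cliques of a quasi-random graph of density $p^{1/b}+o(1)$.

**Theorem 3.** As $p\to0$,
$$\lambda_r^\pm(p)=(1+o(1))\,(p/b)^{1/(r-1)}.$$

Some restriction on $p$ in Theorem 2 is necessary, since $(p/b)^{1/(r-1)}>p^{2/r}$ when $p<b^{-r/(r-2)}$. For intermediate $p$ we do not determine the rate exactly. There Theorem 1 gives it within a factor $b^{1/(r-1)}<1.82$.

## 2. Constructions

Let $\Gamma\sim G(n,q)$ be a random graph. Form an $r$-graph $G$ by one of two rules.

* **(A)** The edges are the $r$-cliques of $\Gamma$. The expected density is $\phi(q)=q^b$.
* **(B)** The edges are the $r$-sets spanning at least one edge of $\Gamma$. The expected density is $\phi(q)=1-(1-q)^b$.

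Rule (A) is a standard example of weak quasi-randomness (see [1] for this notion), and (B) is its complementary version. Let $\phi(q_0)=p$, and take $q=q_0-A/n$ for a large constant $A$.

For an ordering $\sigma=(v_0,\dots,v_{n-1})$, define a set $S_\sigma$ of $m$ pairs. Under (A), take all pairs at cyclic distance at most $r-1$, so $m=(r-1)n$. Under (B), take the pairs $v_iv_{i+1}$ with $0\le i<n$ and $(r-1)\mid i$, so $m=\lceil n/(r-1)\rceil$. In both cases, $S_\sigma\subseteq\Gamma$ implies that $\sigma$ is Hamiltonian in $G$.

Condition on $S_\sigma\subseteq\Gamma$. If $|T|\ge\lfloor n/2\rfloor$, the density of $G[T]$ has mean $\phi(q)+O(1/n)$. Changing one pair of $\Gamma$ changes this density by $O(n^{-2})$. By the bounded differences inequality, a deviation of $t$ has probability at most $2e^{-\Omega(t^2n^2)}$.

Hence, with conditional probability at least $1/2$, the density of $G$ is $\phi(q)+O(1/n)$ and all $\lfloor n/2\rfloor$-sets induce density $\phi(q)+O(n^{-1/2})$. The implied constants depend only on $r$. Call $\Gamma$ *good* if this holds. Summing over $\sigma$ gives
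$$\mathbb E\big[H(G)\mathbf 1_{\rm good}\big]\ge\frac{n!}{2n}\cdot\frac{q^m}2=\Omega\big((n-1)!\,q_0^m\big).$$

Fix a good $\Gamma$ attaining this bound. Since $\phi'(q_0)>0$, for large $A$ the density of $G$ lies between $p-O(1/n)$ and $p$. Adding $O(n^{r-1})$ edges makes it exactly $p$, and the result is $(O(n^{-1/2}),p)$-quasi-random. Under (A) we have $q_0^{r-1}=p^{2/r}$, and under (B) we have $q_0\ge p/b$. This proves the first inequality of Theorem 1.

For $p=k^{1-r}$, take $k$ disjoint complete $r$-graphs whose orders $n_i$ sum to $n$ and differ by at most one. They have $p\binom nr-\Theta(n^{r-1})$ edges. In each part, fix the first $r-1$ and the last $r-1$ vertices of a path. Join the parts cyclically using $k(r-1)$ new edges, and add arbitrary edges to reach density $p$. This gives at least $\frac1{2n}\prod_i(n_i-2r+2)!=n!\,k^{-n}e^{o(n)}$ Hamiltonian cycles.

## 3. Tools and the general upper bound

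Logarithms are natural, and unless stated otherwise constants in $O(\cdot)$ depend only on $r$.

Let $V=V(G)$, and let $W:V^r\to\{0,1\}$ indicate the ordered edges. Let $x_i$, $i\in\mathbb Z$, be independent uniform vertices. For a function $F$ on $V^r$, write $F_i=F(x_i,\dots,x_{i+r-1})$ for its value on the $i$th *window*. Put
$$t_k=\mathbb E[W_1\cdots W_k],\qquad \operatorname{disc}(G)=\sup_{\phi_1,\dots,\phi_r:V\to[0,1]}\Big|\mathbb E\Big[(W_1-p)\prod_{i=1}^r\phi_i(x_i)\Big]\Big|,$$
with $t_k=1$ for $k\le0$. The following fact is standard.

**Lemma 4.** If $G$ is $(\epsilon,p)$-quasi-random, then $\operatorname{disc}(G)=O(\epsilon+n^{-1/2})$.

*Proof.* Put $\eta=\epsilon+n^{-1/2}$ and $P(\phi)=\mathbb E[(W_1-p)\prod_{i=1}^r\phi(x_i)]$.

First suppose that $\phi:V\to[0,1]$ has sum $\lfloor n/2\rfloor$. Put each $v$ into a set $S$ independently with probability $\phi(v)$. Then $\mathbb EP(\mathbf 1_S)=P(\phi)+O(1/n)$. On average, $O(\sqrt n)$ changes turn $S$ into a set of size $\lfloor n/2\rfloor$. Thus $P(\phi)=O(\eta)$.

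For arbitrary $\phi:V\to[0,1]$ and $t\in[0,1]$, this applies to $a(1+t\phi)$ for some $a\in[1/6,1/2]$. So the polynomial $t\mapsto P(1+t\phi)$ is $O(\eta)$ on $[0,1]$. Its coefficient of $t^r$, which is $P(\phi)$, is therefore $O(\eta)$. Polarization completes the proof, since $W$ is symmetric. ∎

Write $\mathsf H$ for entropy, $I$ for mutual information, and $\mathrm{KL}$ for relative entropy. We use the standard inequalities
$$\mu(A)\log\frac1{\nu(A)}\le \mathrm{KL}(\mu\|\nu)+\log2,\qquad \mathbb E_\mu\Big|\log\frac\mu\nu\Big|\le \mathrm{KL}(\mu\|\nu)+2.\tag{3}$$
The term $\log2$ can be omitted when $\mu(A)=1$.

Let $X=(X_i)_{i\in\mathbb Z_n}$ be a uniformly random Hamiltonian ordering of $G$. Its law is invariant under rotation and reflection. Put
$$D_k=k\log n-\mathsf H(X_1,\dots,X_k),$$
so that $D_1=0$. The next proof adapts the random-order entropy method of Radhakrishnan [6], Cuckler and Kahn [2], and Luria [5].

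**Lemma 5.** Let $\kappa$ be a constant, and suppose a sequence of $r$-graphs satisfies $H(G)\ge n!\,e^{-\kappa n-o(n)}$. Then $D_k-D_{k-1}\le\kappa+o(1)$ for each fixed $k\ge2$.

*Proof.* Fix $L\ge k$ and put $m=\lfloor n/L\rfloor$. Cut $X_1,\dots,X_{mL}$ into $m$ consecutive blocks of length $L$, and list the blocks in a uniformly random order as $Y_1,\dots,Y_m$. Conditioning on this order shows that
$$\mathsf H(Y_1,\dots,Y_m)\ge \mathsf H(X)-\log L!\ge n\log n-(\kappa+1)n-o(n).\tag{4}$$
Each $Y_j$ has entropy $L\log n-D_L$, so subadditivity shows that $D_L$ is bounded.

Let $Y'$ have the law of $Y_1$ and be independent of everything else. Given $X$, only a proportion $O_L(1/n)$ of all $L$-tuples fail to meet $L$ distinct blocks. By (3), $Y'$ is such a tuple with probability $\eta=o(1)$. Thus $Y'$ avoids $Y_1,\dots,Y_j$ with probability at most $(1-j/m)^L+\eta$. Since $Y_{j+1}$ always avoids them,
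$$I(Y_{j+1};Y_1,\dots,Y_j)\ge-\log\big((1-j/m)^L+\eta\big).$$
We have $\int_0^1\log(t^L+\xi)\,dt\to-L$ as $\xi\downarrow0$. Summing over $j$ and using the chain rule therefore gives
$$\mathsf H(Y_1,\dots,Y_m)\le n\log n-mD_L-n+o(n).$$
With (4), this yields $D_L\le L\kappa+o(1)$.

The increments $D_j-D_{j-1}=\log n-\mathsf H(X_j\mid X_1,\dots,X_{j-1})$ are nonnegative, and they are nondecreasing by stationarity. Hence $(L-k+1)(D_k-D_{k-1})\le L\kappa+o(1)$. Now let $L\to\infty$. ∎

Every window of $X$ is an edge. So the hypothesis of Lemma 5 implies, for each fixed $k\ge1$,
$$\log(1/t_k)\le D_{k+r-1}\le(k+r-2)\kappa+o(1).\tag{5}$$
Taking $k=1$ and using $t_1\le p$ gives $(r-1)\kappa\ge\log(1/p)$. This completes the proof of Theorem 1.

By diagonalization and Lemma 4, for each $p$ there is a sequence of $r$-graphs of density $p$ with $\operatorname{disc}(G)\to0$ and $(H(G)/n!)^{1/n}\to\lambda_r^+(p)$. We call it an *extremal sequence*. Only the upper bounds in Theorems 2 and 3, and the structural statement, remain to be proved.

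## 4. Densities near one

We compare $G$ with the clique hypergraph of its pairs of high degree, and show that any difference between the two reduces the growth rate. Put $c_0=1/(3r^2)$.

### 4.1 A lemma on consecutive windows

**Lemma 6.** There is $\eta=\eta(r)>0$ with the following property. Let $F:V^r\to\{0,1\}$ be symmetric with mean $\alpha$. Suppose that $\mathbb E[F_0\mid x_0]\le\eta$ and $\mathbb E[F_0\mid x_0,x_1]\le1/2$ everywhere. Then
$$\rho:=\mathbb E\big[F_0(1-F_1)\cdots(1-F_{r-1})\big]\ge(2/r+c_0)\alpha.$$

*Proof.* We identify $F$ with its support. Let $\tau>0$ be small and put $\sigma=\tau^{3r}$. Write $v(x_0,x_1)=\mathbb E[F_0\mid x_0,x_1]$. Call a pair *heavy* if $v\ge\sigma$, and put $h=\mathbb E[v\mathbf 1_{v\ge\sigma}]$. We prove two bounds on $\rho$.

*First bound.* Call a coordinate of a tuple *rigid* if resampling it gives a member of $F$ with probability at most $\tau$. Let $R$ be the event that $F_0=1$ and $x_0$ is rigid in window $0$. For $j\ge1$, integrating over $x_0$ first gives $\Pr(R,F_j=1)\le\tau\alpha$. Thus $\rho\ge\Pr(R)-r\tau\alpha$.

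For vertices $x,y$, let $S_{xy}$ be the set of $z\in V^{r-2}$ such that $(x,y,z)\in F$ and none of the last $r-2$ coordinates is rigid. Its uniform measure is at most $v=v(x,y)$.

If $xy$ is not heavy, this measure is at most $\tau v$. For $r=3$ the set is empty. For $r\ge4$, each projection forgetting one coordinate has measure at most $v/\tau$, by Markov's inequality. The Loomis–Whitney inequality then bounds the measure of $S_{xy}$ by $(v/\tau)^{(r-2)/(r-3)}\le\tau v$. So the average measure of $S_{xy}$ is at most $h+\tau\alpha$.

In any tuple, the number of rigid coordinates plus the number of pairs of coordinates containing all rigid ones is at least $3$. Integrating over $F$ gives $r\Pr(R)+b(h+\tau\alpha)\ge3\alpha$. Therefore
$$\rho\ge\frac3r\alpha-\frac{r-1}2h-O(\tau\alpha).\tag{6}$$

*Second bound.* Let $A_{ij}$ be the event that $x_ix_j$ is heavy, so $\Pr(A_{ij})\le\alpha/\sigma$. Given $x_i,x_j$, any other pair of positions is heavy with probability at most $\eta/\sigma$. Also, any window not containing both positions lies in $F$ with conditional probability at most $\eta$. Hence
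$$\rho\ge\sum_{0\le i<j<r}\Pr(A_{ij},\ F_0=1,\ F_1=\dots=F_i=0)-O(\eta\sigma^{-2}\alpha).$$

Fix $d=j-i$, and shift each term so that its pair has positions $0,d$. These terms sum to the probability that $x_0x_d$ is heavy and some window containing both positions lies in $F$. This probability is at least $h$.

For $d=1$, the variables $F_{2-r}$ and $F_0$ are independent given $x_0,x_1$. Since $2v-v^2\ge3v/2$, the probability is then at least $3h/2$. Summing over $d$,
$$\rho\ge(r-\tfrac12)h-O(\eta\sigma^{-2}\alpha).\tag{7}$$

Adding $2r-1$ times (6) to $r-1$ times (7) eliminates $h$ and gives
$$\rho\ge\Big(\frac2r+\frac1{r(3r-2)}-O(\tau+\eta\sigma^{-2})\Big)\alpha.$$
Choose $\tau$, and then $\eta$, sufficiently small. ∎

### 4.2 Proof of Theorem 2

Let $\delta=1-p$ be sufficiently small in terms of $r$. Consider any sequence of $r$-graphs of density $p$ with $\operatorname{disc}(G)\to0$. Put $U=1-W$ and $u(x_0,x_1)=\mathbb E[U_0\mid x_0,x_1]$. Call a pair *bad* if $u>1/2$. Let $\Gamma$ be the graph of pairs that are not bad, identified with its indicator function.

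All but $o(n)$ vertices $x$ satisfy $\mathbb E[U_0\mid x_0=x]\le2\delta$. Call these vertices *typical*. A typical vertex lies in at most $4\delta n$ bad pairs. So if an event $A$ does not depend on $x_i$, then for $j\ne i$,
$$\Pr(A,\ x_ix_j\text{ is bad})\le4\delta\Pr(A)+o(1).\tag{8}$$

For large $n$ we have $t_j-t_{j+1}=\mathbb E[U_0W_1\cdots W_j]\le2\delta\,t_{j-r+1}$. Induction, as in the proof of the local lemma, gives $t_{j+1}\ge(1-2^r\delta)t_j\ge t_j/2$. In particular,
$$2^{-k}\le t_k\le t_{k-l}\le(1+O(\delta))t_k\qquad(k\ge0,\ 0\le l\le3r).\tag{9}$$

Fix $k\ge3r$, and let $\mathbb E^*$ denote expectation conditional on $W_1=\dots=W_k=1$. Thus $t_{k+1}/t_k=\mathbb E^*W_0$. The $o(1)$ terms below may depend on $k$, but the constants in $O(\cdot)$ do not. For any nonnegative function $\psi$ of $x_0,\dots,x_{r-1}$, dropping the factors $W_1,\dots,W_{r-1}$ and using (9) gives
$$\mathbb E^*\psi\le(1+O(\delta))\mathbb E\psi.\tag{10}$$

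Define
$$C=\prod_{i=1}^{r-1}\Gamma(x_0,x_i),\qquad K=\prod_{1\le i<j<r}\Gamma(x_i,x_j),\qquad Q=CK,$$
$$\alpha=\mathbb E[QU_0],\qquad\beta=\mathbb E[(1-Q)W_0],\qquad\Delta=\alpha+\beta.$$
Thus $\Delta$ is the normalized distance from $G$ to the clique hypergraph of $\Gamma$. We estimate the three terms in the identity
$$W_0=C-QU_0+\big((1-C)W_0-(1-K)CU_0\big).\tag{11}$$

**Step 1.** We show that
$$\mathbb E^*C=p^{2/r}+\frac2r(\alpha-\beta)+O(\delta\Delta)+o(1).\tag{12}$$

For a function $g$ on $V^2$, let $\|g\|_\square=\max_{S,T\subseteq V}|\mathbb E[g\mathbf 1_{S\times T}]|$. We use Szemerédi's regularity lemma [7] in the following form. For every $\xi>0$ there is an equipartition of $V$ into at most $M(\xi)$ parts such that
$$\sum_{P,P'}\|(\Gamma-\gamma)\mathbf 1_{P\times P'}\|_\square\le\xi,$$
where $\gamma$ is obtained by averaging $\Gamma$ over each product $P\times P'$ of parts.

Let $\xi\to0$ so slowly that $M(\xi)^r\operatorname{disc}(G)\to0$. Then $W$ has average $p+o(1)$ on every product of $r$ parts, uniformly. Since $1-\Gamma\le2u$, we have $1-3\delta\le\gamma\le1$ everywhere.

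Put $\widetilde Q=\prod_{0\le i<j<r}\gamma(x_i,x_j)$. Replacing one factor at a time shows that $\widetilde Q$ is within $b\xi$ in $L^1$ of the function obtained by averaging $Q$ over products of parts. Hence
$$\mathbb E|\widetilde Q-p|\le\Delta+o(1),\qquad\mathbb E\widetilde Q=p+\alpha-\beta+o(1).$$

Put $q=p^{1/b}$ and $g=\gamma-q$, so that $|g|\le3\delta$. Expanding the product gives
$$\widetilde Q-p=\Sigma+O\Big(\delta\sum_{i<j}|g(x_i,x_j)|\Big),\qquad\Sigma=\sum_{0\le i<j<r}g(x_i,x_j).$$
Let $g_1(x)=\mathbb E_yg(x,y)$ and $g_0=\mathbb Eg$. Considering in turn $\mathbb E\Sigma$, $\mathbb E[\Sigma\mid x_0]$ and $\mathbb E[\Sigma\mid x_0,x_1]$ shows that $|g_0|$, $\|g_1\|_1$ and $\|g\|_1$ are all $O(\|\Sigma\|_1)$. So $\|g\|_1\le O(\Delta+\delta\|g\|_1)+o(1)$. As $\delta$ is small, we obtain
$$\|g\|_1\le O(\Delta)+o(1),\qquad bg_0=\alpha-\beta+O(\delta\Delta)+o(1).\tag{13}$$

Let $\widetilde C=\prod_{i=1}^{r-1}\gamma(x_0,x_i)$. Expanding the square and replacing factors one at a time gives $\mathbb E\big[(\mathbb E_{x_0}(C-\widetilde C))^2\big]=O(\xi)$. The conditioning in $\mathbb E^*$ does not involve $x_0$, so (10) yields $\mathbb E^*C=\mathbb E^*\widetilde C+o(1)$. Expanding $\widetilde C$ and using (10) and (13),
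$$\mathbb E^*C=q^{r-1}+\sum_{i=1}^{r-1}\mathbb E^*g_1(x_i)+O(\delta\Delta)+o(1).$$

For $\psi:V\to[0,1]$ and $1\le i<r$, a union bound gives
$$t_k\,\mathbb E^*\psi(x_i)\ge t_{k-r+1}\mathbb E\psi-t_{k-2r+2}\sum_{j=1}^{r-1}\mathbb E[\psi(x_i)U_j].$$
Each summand is $\delta\,\mathbb E\psi+o(1)$. Together with (9) and (10), this shows that $\mathbb E^*\psi(x_i)=(1+O(\delta))\mathbb E\psi+o(1)$. Applying this to the positive and negative parts of $g_1$ gives $\mathbb E^*g_1(x_i)=g_0+O(\delta\Delta)+o(1)$. Now (12) follows from (13) and $(r-1)/b=2/r$.

**Step 2.** We show that
$$\mathbb E^*[QU_0]\ge(2/r+c_0)\alpha-O(\delta\alpha)-o(1).\tag{14}$$

Let $F$ indicate the non-edges that contain no bad pair and no atypical vertex. Then $F_0\le QU_0$ and $\mathbb EF_0=\alpha-o(1)$. Lemma 6 applies to $F$ once $2\delta\le\eta(r)$.

Suppose that $F_0=U_j=1$ but $F_j=0$, where $1\le j<r$. Then window $j$ contains an atypical vertex, or a bad pair involving a position at least $r$. By (8), this has probability $O(\delta\alpha)+o(1)$. Lemma 6 therefore gives
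$$\mathbb E[F_0W_1\cdots W_{r-1}]\ge(2/r+c_0)\alpha-O(\delta\alpha)-o(1).$$
Another union bound gives
$$t_k\,\mathbb E^*F_0\ge t_{k-2r+2}\,\mathbb E[F_0W_1\cdots W_{r-1}]-t_{k-3r+3}\sum_{j=r}^{2r-2}\mathbb E[F_0U_j].$$
By independence, each summand is at most $2\delta\alpha$. Now (9) gives (14).

**Step 3.** We show that
$$\mathbb E^*\big[(1-C)W_0-(1-K)CU_0\big]\le(2/r-c_0)\beta+O(\delta\beta)+o(1).\tag{15}$$

The event $(1-K)W_1=1$ has probability at most $\beta$ and does not depend on $x_0$. By (8) and (9),
$$\mathbb E^*[(1-K)(1-C)]\le\frac{t_{k-r}}{t_k}\,\mathbb E[(1-K)W_1(1-C)]\le O(\delta\beta)+o(1).\tag{16}$$

Let $B=1-\Gamma(x_0,x_1)$. We claim that
$$\mathbb E^*[(1-K)CU_0]\ge\tfrac13\mathbb E^*[BW_0]-o(1).\tag{17}$$
Let $A$ be the event $BW_0\cdots W_k=1$. Let $A'$ be the event that, in addition, $U_{2-r}=1$ and no pair $x_ix_j$ with $2-r\le i<0$ and $i<j<r$ is bad. Given any $x_0,x_1,\dots$ satisfying $A$, the probability that $U_{2-r}=1$ is $u(x_0,x_1)>1/2$. So (8) gives $\Pr(A')\ge\frac13\Pr(A)-o(1)$.

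Split $A'$ according to the least $a\in\{1,\dots,r-2\}$ with $U_{-a}=1$. Shift the $a$th piece by $a$ positions to the right, which preserves its probability. Each shifted piece implies $(1-K)CU_0W_1\cdots W_k=1$. The shifted pieces are disjoint, because $a$ is the least $i\ge0$ for which $x_ix_{i+1}$ is bad. This proves (17).

By (16), (17) and (10), the left side of (15) is at most
$$(1+O(\delta))\,\mathbb E\big[K(1-C)W_0(1-B/3)\big]+O(\delta\beta)+o(1).$$
The integrand vanishes unless window $0$ is an edge containing a bad pair and $x_0$ lies in all its bad pairs. Condition on the unordered edge. If it has exactly one bad pair, the integrand has mean $2/r-1/(3b)$. If it has more, the mean is at most $1/r$. Both values are at most $2/r-c_0$, which proves (15).

**Conclusion.** Substitute (12), (14) and (15) into (11). For sufficiently small $\delta$ and every fixed $k\ge3r$,
$$\frac{t_{k+1}}{t_k}\le p^{2/r}-\frac{c_0}2\Delta+o(1).$$
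Suppose that $H(G)\ge n!\,e^{-\kappa n-o(n)}$, and pass to a subsequence on which $\Delta\to\Delta_0$. Multiply the last inequality over $k$, and let $k\to\infty$ in (5). This gives
$$e^{-\kappa}\le p^{2/r}-c_0\Delta_0/2.$$
Applied to an extremal sequence, it proves $\lambda_r^+(p)\le p^{2/r}$.

If $e^{-\kappa}=p^{2/r}$, the same inequality forces $\Delta\to0$. Then (13) gives $\|\Gamma-q\|_\square\to0$, so $\Gamma$ is quasi-random of density $p^{1/b}+o(1)$. ∎

## 5. Densities near zero

We show that on a typical window of a random Hamiltonian cycle, the unusually popular pairs form a nonempty subgraph of the path through the window. Since an edge is symmetric under all permutations of its vertices, this restriction will cost a factor of at least $b$.

### 5.1 A lemma on linear forests

For a nonzero word $z\in\{0,1\}^{r-1}$, let $T_z$ be the graph on $[r]$ whose edges are the pairs $\{i,i+1\}$ with $z_i=1$. Its *root* is whichever of $1$ and $r$ lies in the smaller component, choosing $1$ in a tie.

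Give each word weight $c(z)=1$, with two exceptions when $r\ge4$:
$$c(10\cdots01)=\tfrac12,\qquad c(110\cdots0)=2.$$

For an unlabelled graph $T$ on $r$ vertices, let $N(T)=r!/|\operatorname{Aut}T|$ be its number of labelled copies. Group the words with $T_z\cong T$ by rooted isomorphism type. Let $m(T)$ be the sum, over these groups, of the largest weight in the group.

**Lemma 7.** We have $b\,m(T)\le N(T)$ for every $T$.

*Proof.* We may assume that $T$ is a disjoint union of paths with $e\ge1$ edges in total. If $e=1$, the root is isolated, so $m=1$ and $N=b$. If $r=3$ and $e=2$, again $m=1$ and $N=b$.

Let $r\ge4$ and $e=2$. If the two edges meet, the root is isolated, so $m=2$, while $N=(r-2)b$. If they are disjoint, then $N=\frac12\binom{r-2}2b$, and the root is isolated unless $z=10\cdots01$. So $m=1/2$ for $r=4$ and $m=3/2$ for $r\ge5$. The claim holds in each case.

Let $e\ge3$. Suppose that $T$ has $a$ nontrivial components, and that its $r-e$ components have $t$ distinct orders, with multiplicities $m_1,\dots,m_t$. The root is an end of its component, so $m(T)\le t$. Hence
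$$m(T)\,|\operatorname{Aut}T|\le t\,2^a\prod_i m_i!\le2^a(r-e)!.$$
Since $r-e\ge a$ and $e\ge\max\{3,a\}$, we have $(r-2)!/(r-e)!\ge(a+1)^{e-2}\ge2^{a-1}$. Thus $m(T)\,|\operatorname{Aut}T|\le2(r-2)!=r!/b$. ∎

### 5.2 Proof of Theorem 3

Put $s=\log(1/p)$ and $\kappa=-\log\lambda_r^+(p)$. Theorem 1 gives $(r-1)\kappa\le s+\log b$. It remains to prove
$$(r-1)\kappa\ge s+\log b-o(1).\tag{18}$$
In this section $o(1)$ refers to $p\to0$.

For each $p$, choose one $r$-graph $G$ far enough along an extremal sequence that
$$n\ge1/p,\qquad\operatorname{disc}(G)\le p^{r+1},\qquad D_k-D_{k-1}\le\kappa+p\quad(2\le k\le2r-1).$$
This is possible by Lemma 5. We identify probability measures on powers of $V$ with their densities relative to the uniform measure.

Let $\mu$ be the law of $(X_1,\dots,X_r)$, and let $f$ be the law of $(X_1,X_2)$. The function $f$ is symmetric and has uniform marginals. Define two further probability densities on $V^r$ by
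$$\omega=W/t_1,\qquad\pi=\prod_{i=1}^{r-1}f(x_i,x_{i+1}).$$
Here $t_1=(1+o(1))p$.

The $r-1$ increments $D_k-D_{k-1}$ with $2\le k\le r$ sum to $D_r\ge s$, and each is at most $s/(r-1)+O(1)$. So each equals $s/(r-1)+O(1)$. It follows that
$$\mathrm{KL}(\mu\|\omega)=D_r-s+o(1)=O(1),\qquad\mathrm{KL}(\mu\|\pi)=D_r-(r-1)D_2=O(1).\tag{19}$$

**Step 1: a periodic pattern.** Let $\ell_i=\log f(X_i,X_{i+1})$. By (3) and (19), $\mathbb E_\mu|\log(\pi/\omega)|=O(1)$. In other words,
$$\mathbb E|\ell_1+\dots+\ell_{r-1}-s|=O(1).\tag{20}$$
Stationarity now gives $\mathbb E|\ell_1-\ell_r|=O(1)$. By averaging, there is $\theta\in[s/(2r),s/r]$ such that the probability that exactly one of $\ell_1,\ell_r$ exceeds $\theta$ is $O(1/s)$.

Let $\Gamma$ be the graph of pairs with $f>e^\theta$. By Markov's inequality, $\mathbb E\,\Gamma(x_1,x_2)\le p^{1/(2r)}$. Put
$$Z_i=\Gamma(X_i,X_{i+1}),\qquad Z=(Z_1,\dots,Z_{r-1}),\qquad Z'=(Z_r,\dots,Z_{2r-2}).$$
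If $Z=0$, then $\ell_1+\dots+\ell_{r-1}\le s-s/r$. So (20) and the choice of $\theta$ give
$$\Pr(Z=0)=o(1),\qquad\Pr(Z\ne Z')=o(1).\tag{21}$$

**Step 2: there are no chords.** Fix $1\le i<j\le r$ with $d=j-i\ge2$. We show that
$$\Pr\big(\Gamma(X_i,X_j)=1\big)=o(1).\tag{22}$$

Let $w(x_1,x_2)=\mathbb E[W_1\mid x_1,x_2]$. By (19) and data processing, $\mathrm{KL}(f\|w/t_1)=O(1)$. By (3) and Markov's inequality, with $\mu$-probability $1-o(1)$ all consecutive pairs satisfy $f\le sw/p$.

Let $A$ be the set of tuples that satisfy these inequalities and have $\Gamma(x_i,x_j)=1$. Since $f$ has uniform marginals,
$$\pi(A)\le(s/p)^d\;\mathbb E\Big[\Gamma(x_i,x_j)\prod_{l=i}^{j-1}w(x_l,x_{l+1})\Big].$$
Replace the factors $w$ by $p$ one at a time. Because $d\ge2$, no other factor depends on both $x_l$ and $x_{l+1}$. So each replacement changes the expectation by at most $\operatorname{disc}(G)$. Thus $\pi(A)\le s^r(p^{1/(2r)}+rp)=o(1)$. By (3) and (19), $\mu(A)=o(1)$, which proves (22).

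**Step 3: the cost of remembering the pattern.** The word $Z$ is a function of $X_1,\dots,X_r$, and $Z'$ is a function of $X_r,\dots,X_{2r-1}$. Hence
$$\begin{aligned}D_{2r-1}-2D_r&=I(X_1,\dots,X_{r-1};\,X_{r+1},\dots,X_{2r-1}\mid X_r)\\&\ge I(Z;Z'\mid X_r)\ge\mathsf H(Z'\mid X_r)-\mathsf H(Z'\mid Z).\end{aligned}$$
By stationarity, (21) and Fano's inequality, the last expression is $\mathsf H(Z\mid X_1)-o(1)$. Also $D_{2r-1}-D_r\le(r-1)\kappa+o(1)$. With (19), we obtain
$$(r-1)\kappa\ge s+\mathrm{KL}(\mu\|\omega)+\mathsf H(Z\mid X_1)-o(1).\tag{23}$$

**Step 4: the symmetry of edges.** For $z\ne0$ and $y\in V$, consider the set of $r$-tuples on which $\Gamma$ induces exactly the labelled graph $T_z$, with $y$ in the root position. These sets are disjoint. Write $\hat\mu(z,y)$ and $\hat\omega(z,y)$ for their probabilities under $\mu$ and $\omega$, and put $\hat\mu(y)=\sum_z\hat\mu(z,y)$.

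By (21), the law of $(Z,X_r)$ is within $o(1)$ in total variation of the law of $(Z',X_r)$, which is the law of $(Z,X_1)$. Together with (21) and (22), this shows that $\hat\mu$ is within $o(1)$ in $\ell^1$ of the law of $(Z,X_1)$. Consequently,
$$\mathsf H(Z\mid X_1)=\sum_{z,y}\hat\mu(z,y)\log\frac{\hat\mu(y)}{\hat\mu(z,y)}+o(1).\tag{24}$$

The error in (24) is uniform in $n$. Indeed, write $|v|$ for the $\ell^1$ norm. The function $\Psi(v)=\sum_zv_z\log(|v|/v_z)$ on nonnegative vectors of length $2^{r-1}$ is continuous and homogeneous of degree one. So for each $\xi>0$ there is $C_\xi$ with $|\Psi(v)-\Psi(v')|\le\xi(|v|+|v'|)+C_\xi|v-v'|$. Summing this over $y$ gives (24).

Since $\hat\mu$ has total mass $1-o(1)$, data processing gives
$$\mathrm{KL}(\mu\|\omega)\ge\sum_{z,y}\hat\mu(z,y)\log\frac{\hat\mu(z,y)}{\hat\omega(z,y)}-o(1).\tag{25}$$

The measure $\omega$ is symmetric. Hence $\hat\omega(z,y)$ depends only on $y$ and the rooted type of $T_z$. Moreover, if $T_z\cong T$, then $\sum_y\hat\omega(z,y)=\omega(T)/N(T)$, where $\omega(T)$ is the $\omega$-probability of inducing a copy of $T$. Put $M(y)=\max_z b\,c(z)\,\hat\omega(z,y)$. Lemma 7 gives
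$$\sum_yM(y)\le\sum_T\frac{b\,m(T)}{N(T)}\,\omega(T)\le1.$$

Adding (24) and (25), we get
$$\mathrm{KL}(\mu\|\omega)+\mathsf H(Z\mid X_1)\ge\sum_{z,y}\hat\mu(z,y)\log\big(b\,c(z)\big)+\sum_y\hat\mu(y)\log\frac{\hat\mu(y)}{M(y)}-o(1).$$
The second sum is at least $-o(1)$, by the log-sum inequality.

For the first sum, note that $(Z_2,\dots,Z_r)$ has the law of $Z$, and that $Z_r=Z_1$ with probability $1-o(1)$. So the law of $Z$ is invariant under cyclic rotation, up to $o(1)$. The two exceptional words are rotations of each other and have weights $1/2$ and $2$. Their contributions to $\log c(z)$ cancel up to $o(1)$, so the first sum is $\log b+o(1)$.

Substituting in (23) proves (18), and hence Theorem 3. ∎
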